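# Velocity-constrained consensus with arbitrary constraint sets, switching topologies, and delays: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines which velocity constraints allow discrete-time double-integrator agents to reach a stable consensus over switching directed graphs with unknown bounded delays. The constraint sets need only contain the origin, and may forbid motion in all but finitely many directions. Stable consensus is achievable if and only if the arbitrarily small velocities of each agent positively span the space. Exponentially stable consensus is achievable if and only if they do so uniformly over all small scales. The algorithms exchange only positions and use no network parameter. In the exponential case, accuracy $\varepsilon$ is reached from initial spread $D$ in $O(D+\ln(1/\varepsilon))$ steps. The same bound is proved for the algorithm of Lin, Ren and Gao, without their gain adaptation and under a gain condition that is shown to be sharp.

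## I. Introduction

Consensus algorithms steer each agent toward its neighbors, but the actuators of a vehicle may not permit this motion. It is therefore natural to ask which velocity constraints are compatible with consensus.

Input saturation was treated in [2], [3] for fixed undirected graphs. The closest work to ours is that of Lin, Ren and Gao [1], who allowed nonconvex velocity sets, switching directed graphs and bounded delays. Their algorithm shortens the desired velocity until it is feasible. Their main theorem gives exponential consensus when each velocity set contains a ball around the origin and the damping gains are raised in response to saturation. Their rate estimate deteriorates as the initial state grows. They left open the case in which some directions of motion are unavailable.

Later articles added nonconvex input constraints [4], [5] and, for interval constraints on a fixed graph, model uncertainty [6]. Article [7] adapted gradient laws to motion constraints such as nonholonomic ones. To our knowledge, none of these works settles the open case or characterizes the admissible sets.

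Our objective is to give such a characterization. The difficulty is that an agent which cannot head straight for a neighbor must zigzag, and may leave the convex hull of the group. Other agents may then follow these excursions. A small gain controls this effect, but how small it must be depends on the unknown network.

We realize the desired motion by error feedback, a device familiar from compressed optimization [8]. The related compressed consensus schemes [9], [10] tune their step size to the graph. We instead use one gain schedule for all networks, in which bands of low gain travel from coarse to fine length scales. For sets that do not admit exponential stability, we combine look-and-move rounds [11] and the midpoint rule [12] with a new threshold rule. The shrinking-hull arguments follow the tradition of [13].

## II. Notations and Preliminaries

The Euclidean norm is $\|\cdot\|$, and $B_\delta$ is the closed ball of radius $\delta$ about the origin. A *half-space* is a set $\{v:\langle\nu,v\rangle\le0\}$ with $\|\nu\|=1$. A set is *star-shaped* if it contains the segment $[0,v]$ whenever it contains $v$. We write $a_+=\max\{a,0\}$, and $\mathrm{sat}(a)$ is the point of $[-1,1]$ nearest to $a$. Throughout, $F(w)=w+\ln w$.

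An edge $(j,i)$ of a directed graph on $\{1,\dots,n\}$ means that $i$ receives from $j$. A graph is *rooted* if it contains a directed spanning tree. The following fact is standard; see [14].

**Lemma 1.** Given a sequence of $n^2$ directed spanning trees, there is a node $j_*$ from which every node can be reached by a walk that, at its $t$th step, stays put or follows an edge of the $t$th tree.

**Proof.** Some node $j_*$ is the root of at least $n$ trees. The set reached from $j_*$ never shrinks. Until it contains all nodes, it grows at each tree rooted at $j_*$. ∎

## III. Model and Problem Statement

As in [1], consider $n\ge2$ agents in $\mathbb R^r$ with sampling period $T$ and dynamics

$$x_i(k+1)=x_i(k)+Tv_i(k),\qquad v_i(k+1)=u_i(k).\tag{1}$$

We require $v_i(k)\in V_i$ for all $k\ge0$, where $V_i$ is any set containing $0$. At time $k$, agent $i$ receives $x_j(k-\tau_{ij}(k))$ from each neighbor $j\in\mathcal N_i(k)$ in a directed graph $\mathcal G(k)$.

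**Assumption 1.** The integer delays satisfy $0\le\tau_{ij}(k)\le M$, and the union of any $\eta$ consecutive graphs is rooted.

Up to doubling $\eta$, this is the network assumption of [1]. The positions at times $-M,\dots,0$ are arbitrary. The initial spread is

$$D=\operatorname{diam}\{x_i(k):1\le i\le n,\ -M\le k\le1\},$$

which also accounts for the initial velocities.

A *distributed algorithm* computes $u_i(k)\in V_i$ deterministically from $k$, $T$, $V_i$, the agent's own history and the positions it has received. It does not use $n$, $\eta$, $M$ or the other agents' sets. It achieves *stable consensus* if, for every $\eta$ and $M$, the following hold under all graphs and delays satisfying Assumption 1:

1. From every initial state, all $x_i(k)$ converge to a common point $\bar x$. In particular, $v_i(k)\to0$.
2. For each $\varepsilon>0$ there is $\delta>0$ such that $D<\delta$ implies $\|x_i(k)-x_i(0)\|<\varepsilon$ for all $i$ and $k\ge0$.

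The consensus is *exponentially stable* if, in addition, there are $C,\mu>0$ with $\|x_i(k)-\bar x\|\le CDe^{-\mu k}$ for all sufficiently small $D$.

The relevant conditions on a set $V$ are the following.

**(C1)** For every $\delta>0$, the set $V\cap B_\delta$ lies in no half-space.

**(C2)** $\displaystyle\limsup_{y\to0}\ \operatorname{dist}(y,V)/\|y\|<1$.

Condition (C2) implies (C1). Indeed, if $V\cap B_\delta$ lies in the half-space defined by $\nu$, then $\operatorname{dist}(s\nu,V)=s$ for $0<s\le\delta/2$. On the line, $\{0,\pm2^{-l}:l\ge1\}$ satisfies (C2), while $\{0,\pm1/l!:l\ge1\}$ satisfies only (C1).

Below, $C,c,\mu$ denote positive constants that may change from line to line. They may depend on $n,r,T,\eta,M$, the sets and the design parameters. They never depend on the initial state or on the particular graphs and delays.

## IV. Main Results

Suppose that $V_i$ satisfies (C2). Agent $i$ can then choose $\kappa_i\in[\frac12,1)$, $\rho_i\in(0,1]$ and a map $P_i:B_{\rho_i}\to TV_i$ with

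$$\|y-P_i(y)\|\le\kappa_i\|y\|.$$

If $V_i$ is closed, a nearest-point projection will do. Put $\beta_i=(1-\kappa_i)\rho_i/\sqrt r$.

All agents use the same gain schedule. Let $t_m=8^m-1$, and call $t_m\le k<t_{m+1}$ *stage* $m$. In stage $m$, define

$$\psi_0(\xi)=2^m-\xi_+,\quad\lambda_0=0,\qquad \psi_l(\xi)=2^l-\operatorname{dist}(\xi,8^l\mathbb Z),\quad\lambda_l=4^{-l}\quad(l\ge1),$$

$$H(\xi,k)=\max\Big\{1,\ \max_{0\le l\le m}\psi_l(\xi-\lambda_lk)\Big\},\qquad \varphi_k(y)=\mathrm{sat}\Big(\frac{y}{H(-\ln|y|,k)}\Big),$$

with $\varphi_k(0)=0$. The function $H$ is 1-Lipschitz in $\xi$, lies in $[1,2^m]$, and equals $2^m$ for $\xi\le0$. With $\varphi_k$ acting on each coordinate, the algorithm is

$$\begin{aligned}
f_i(k)&=\frac{\beta_i}{|\mathcal N_i(k)|}\sum_{j\in\mathcal N_i(k)}\varphi_k\big(x_j(k-\tau_{ij}(k))-x_i(k)\big),\\
Tu_i(k)&=P_i\big(e_i(k)+f_i(k)\big),\\
e_i(k+1)&=e_i(k)+f_i(k)-Tu_i(k),\qquad e_i(0)=0.
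\end{aligned}\tag{2}$$

Here $f_i(k)=0$ if $\mathcal N_i(k)$ is empty. Since $\|f_i\|\le(1-\kappa_i)\rho_i$, induction gives $\|e_i\|\le\kappa_i\rho_i$. Thus (2) is well defined and $u_i(k)\in V_i$.

**Theorem 1.** Let $V_1,\dots,V_n$ be arbitrary sets containing the origin.

(a) Some distributed algorithm achieves stable consensus if and only if every $V_i$ satisfies (C1).

(b) Some distributed algorithm achieves exponentially stable consensus if and only if every $V_i$ satisfies (C2). In that case, under Assumption 1, algorithm (2) gives, from every initial state,

$$\|x_i(k)-\bar x\|\le CD\,e^{CD-\mu k}\qquad(k\ge0).\tag{3}$$

(c) For a star-shaped set, (C1) and (C2) both say that the set lies in no half-space. If some $V_i$ lies in a half-space, no distributed algorithm achieves even property 1.

The second theorem concerns the algorithm of [1],

$$u_i(k)=\mathrm S_{V_i}\Big[(1-p_i(k)T)v_i(k)+T\sum_{j\in\mathcal N_i(k)}a_{ij}(k)\big(x_j(k-\tau_{ij}(k))-x_i(k)\big)\Big].\tag{4}$$

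Here $\mathrm S_{V_i}[y]=\sigma y$ for the largest $\sigma\in[0,1]$ with $[0,\sigma y]\subseteq V_i$. The weights satisfy $a_{ij}(k)\ge\mu_c>0$ for $j\in\mathcal N_i(k)$, and $\sum_ja_{ij}(k)\le d_i$ with $d_i>0$.

**Theorem 2.** Let each $V_i$ be closed and bounded and contain a ball $B_\rho$ with $\rho>0$.

(a) Under Assumption 1, algorithm (4) satisfies (3) for arbitrary gain sequences with $2\sqrt{d_i}\le p_i(k)\le1/T$.

(b) The lower bound on the gains is sharp. Suppose $0<p\le1/T$ and $p<2\sqrt d$. Then two agents with constant gain $p$, joined by a fixed undirected edge of a suitable weight $a\le d$ and subject to suitable bounded delays, have a periodic trajectory that does not reach consensus.

**Remark 1.** The hypotheses of [1, Theorem 1] imply those of Theorem 2(a), so each of the two theorems strengthens that result. Bound (3) gives accuracy $\varepsilon<1$ after $O(1+D+\ln(1/\varepsilon))$ steps. The linear term is unavoidable when speeds are bounded. Faster than exponential convergence is impossible in the worst case even for two unconstrained agents [15, Theorem 1].

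**Remark 2.** In (2), the gain at length scale $e^{-\xi}$ is $1/H(\xi,k)$. The functions $\psi_l$ with $l\ge1$ create periodic bands of low gain that move toward finer scales. For a given network, the bands of high enough index stabilize the system. One of them always lies near the current scale and carries the disagreement along with it.

### A. Model Transformation in the Proof of Theorem 1

Assume (C2) and use algorithm (2). If $D=0$, no agent moves, so let $D>0$. The variables $z_i(k)=x_i(k+1)+e_i(k)$ satisfy the unconstrained first-order equation

$$z_i(k+1)=z_i(k)+f_i(k).$$

Let $\kappa=\max_i\kappa_i$ and define

$$E(0)=\min\{1,D\},\qquad E(k+1)=\kappa E(k)+\max_i\|f_i(k)\|.$$

Then $\|e_i(k)\|\le E(k)$, $0<E(k)\le C$ and $E(k)\le2E(k+1)$. Let $\Delta(k)$ be the longest side of the smallest axis-parallel box containing all $z_i(k)$, and put

$$W(k)=\Delta(k)+E(k).$$

For $l\ge1$, the bound $\|P_j(y)\|\le2\|y\|$ gives $\|x_j(l+1)-x_j(l)\|\le4E(l)$. Hence, for $k\ge M+1$,

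$$\|x_j(l)-z_j(k)\|\le CE(k)\qquad(k-M\le l\le k+1).\tag{5}$$

Since $|\varphi_k(y)|\le|y|$, there is a constant $A>0$ such that, for $k\ge M+1$,

$$\|f_i(k)\|\le CW(k),\qquad W(k+1)\le e^AW(k).\tag{6}$$

The same bounds on $P_j$ and $\varphi_k$ show by induction that $W(k)\le CD$ and $\|x_i(k)-x_i(0)\|\le CD$ on any fixed initial time interval.

### B. Consensus Stability Analysis in the Proof of Theorem 1

Lemma 2 propagates lower bounds through the network. Lemma 3 shows that $W$ decreases whenever the gain at scale $W$ is low. Lemma 4 shows that the schedule turns this into steady progress. Put $K=n^2(M+1+2\eta)$.

**Lemma 2.** Let $0<c_0<1$ and $0<\alpha\le1-c_0$, and set $N=n^2(M+1+\eta\lceil1/\alpha\rceil)\le K/\alpha$. Suppose that nonnegative numbers $g_i(k)$ satisfy $g_i(k+1)\ge(1-\alpha)g_i(k)$ for $s\le k<s+N$. Suppose also that

$$g_i(k+1)\ge(1-\alpha)g_i(k)+c_0\alpha\min_{k-M-1\le l\le k}g_j(l)$$

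for $s+M+1\le k<s+N$ and $j\in\mathcal N_i(k)$. Then

$$\min_ig_i(s+N)\ge c_1g_{j_*}(s).$$

Here $c_1\in(0,1)$ depends only on $c_0,n,\eta,M$, and the node $j_*$ depends only on $s$, $\alpha$ and the graphs.

**Proof.** Split the interval into $n^2$ blocks of length $J=N/n^2$. Since $1-\alpha\ge e^{-\alpha/c_0}$, we have $(1-\alpha)^J\ge\sigma:=e^{-K/c_0}$. In a block starting at $t$, therefore, $g_j(l)\ge\sigma g_j(t)$ for $t\le l\le t+J$.

After its first $M+1$ steps, the block consists of $\lceil1/\alpha\rceil$ intervals of length $\eta$, each with a rooted union. There are at most $n^n$ directed spanning trees, so one tree occurs in at least $n^{-n}/\alpha$ of these unions. For an edge $(j,i)$ of this tree, summing the contributions of its occurrences gives

$$g_i(t+J)\ge c_0\sigma^2n^{-n}g_j(t).$$

This also holds for $j=i$. Now apply Lemma 1. ∎

**Lemma 3.** There are constants $H_*\ge4$ and $\gamma\in(0,\frac12]$ with the following property. Let $s\ge M+1$ lie in stage $m$, and suppose that $H:=H(-\ln W(s),s)\ge H_*$. Put $R=\min\{W(s),H\}$. Then there is an integer $N$ with $1\le N\le KH$ such that

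(a) $W(k)\le W(s)+R$ for $s\le k\le\min\{s+N,t_{m+1}\}$;

(b) $W(s+N)\le W(s)-\gamma R$ if $s+N\le t_{m+1}$.

**Proof.** Take $N$ from Lemma 2 with $\alpha=2/H$. The constants below do not depend on $H_*$, which is chosen last.

(a) We use induction. Suppose the bound holds up to a time $k<\min\{s+N,t_{m+1}\}$. Let $y$ be a coordinate of a difference $x_j(k-\tau_{ij}(k))-x_i(k)$. By (5), $|y|\le CW(s)$. We claim that

$$|y|\ge Re^{-H/4}\quad\Longrightarrow\quad H/2\le H(-\ln|y|,k)\le2H.\tag{7}$$

If $W(s)>H$, then $H=2^m$ and $-\ln|y|\le H/4$. The term $\psi_0$ then gives (7).

If $W(s)\le H$, then $-\ln|y|$ is within $H/4$ of $-\ln W(s)$, provided $H_*$ is large. Terms with $l\ge1$ and $2^l<H$ always stay below $H$. Every other term has $\lambda_l\le H^{-2}$, so its argument shifts by at most $K/H\le1$ between times $s$ and $k$. One of these other terms equals $H$ at time $s$, and (7) follows from the Lipschitz property.

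When $|y|<Re^{-H/4}$, both $\varphi_k(y)$ and $\mathrm{sat}(y/H)$ lie between $0$ and $y$. So in all cases there is $\omega\in[\frac12,2]$ with

$$|\varphi_k(y)-\omega\,\mathrm{sat}(y/H)|\le Re^{-H/4}\le R/H^2.$$

In particular, $\|f_i(k)\|\le CR/H$. Using $E\le C$ for the second bound below, we obtain

$$E(k+1)\le\kappa^{k+1-s}E(s)+CR/H,\qquad E(s)\le CR.\tag{8}$$

Fix a coordinate, and let $z_i$ now denote that coordinate. By (5), replacing $y$ by $z_j(k)-z_i(k)$ changes $\mathrm{sat}(y/H)$ by at most $CE(k)/H$. Hence

$$z_i(k+1)=z_i(k)+\sum_{j\in\mathcal N_i(k)}b_{ij}(k)\big(z_j(k)-z_i(k)\big)+\delta_i(k),\tag{9}$$

where

$$\sum_jb_{ij}\le\alpha,\qquad b_{ij}\ge c\alpha\min\Big\{1,\frac H{|z_j-z_i|}\Big\},\qquad|\delta_i(k)|\le\delta(k):=C\Big(\frac{E(k)}H+\frac R{H^2}\Big).$$

By (8) and $N\le KH$, we have $\sum_{l=s}^k\delta(l)\le CR/H$. Apart from $\delta_i$, the update (9) is a convex combination. Thus $W(k+1)\le W(s)+CR/H\le W(s)+R$ for large $H_*$.

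(b) In the fixed coordinate, put

$$Z_i(k)=\max_jz_j(s)+\sum_{l=s}^{k-1}\delta(l)-z_i(k)\ge0,\qquad g_i=\min\{Z_i,H\}.$$

By (9), $Z_i(k+1)\ge(1-\alpha)Z_i(k)+\sum_jb_{ij}(k)Z_j(k)$. If $Z_i(k)\ge2H$, then $g_i(k+1)=H$. Otherwise $|z_j-z_i|\le\max\{2H,Z_j\}$, so that $b_{ij}Z_j\ge c\alpha g_j/2$. In both cases the hypotheses of Lemma 2 hold with a constant $c_0\le\frac12$ independent of $H$.

Apply Lemma 2 to $z$ and to $-z$; the node $j_*$ is the same. If the coordinate has range $w$ at time $s$, the two values of $g_{j_*}(s)$ sum to at least $\min\{w,H\}$. The range at time $s+N$ is therefore at most $w-c_1\min\{w,H\}+CR/H$.

This bound increases with $w$, so it holds with $\Delta$ in place of the range. Adding (8) gives

$$W(s+N)\le W(s)-c_1\min\{\Delta(s),H\}-(1-\kappa)E(s)+CR/H.$$

Since $\min\{\Delta(s),H\}+E(s)\ge R$, statement (b) follows for large $H_*$. ∎

**Lemma 4.** There is a constant integer $q$ such that, for $m\ge q$ and $t_m\le k\le t_{m+1}$,

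$$F(W(k))\le F(W(t_m))-\mu(k-t_m)+C4^m.\tag{10}$$

**Proof.** Put $B=H_*+A+1$, and choose $q$ with $2^q\ge\max\{8K/\gamma,\,2B+2,\,M+2\}$. Write $h=2^m$ and $L=-\ln W$.

*Step 1: reduction.* Divide time into steps, starting at $t_m$. From time $s$, take a *short step* to $s+1$ if $H(L(s),s)<H_*$. Otherwise take a *long step* to $s+N$, with $N$ from Lemma 3. An unfinished long step lasts at most $Kh$, and by Lemma 3(a) it raises $F(W)$ by at most $h+\ln2$. It is therefore enough to prove (10) at the endpoints of steps.

While $W(s)>h$, the steps are long and $H=R=h$. Each lowers $F(W)$ by at least $\gamma h$ in time at most $Kh$.

Once $W\le h$ at an endpoint, the same holds at all later endpoints of the stage. Indeed, long steps lower $W$, and a short step requires $L(s)>h-H_*\ge A$, so it ends with $W\le1$ by (6). In this regime $R=W(s)$ and $|F(W)+L|\le h$. It remains to prove, for endpoints $s\le s'$ in this regime, that

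$$L(s')-L(s)\ge\mu(s'-s)-Ch^2.\tag{11}$$

*Step 2: a monotone quantity.* Let $I=\{0\}\cup\{q,\dots,m\}$ and

$$\Psi_l(\xi)=\int_0^\xi(\psi_l(t)-B)_+\,dt,\qquad\Phi(s)=\sum_{l\in I}\Psi_l\big(L(s)-\lambda_ls\big).$$

Each $\Psi_l$ is nondecreasing. We show that no step lowers $\Phi$.

At the start of a short step, every $\psi_l(L(s)-\lambda_ls)$ is below $H_*$. Each argument falls by at most $A+1$, and $\psi_l\le B$ on that range. So no term of $\Phi$ decreases.

A long step raises $L$ by at least $\gamma$. If $KH\le\gamma4^q$, then $\lambda_lN\le\gamma$ for all $l\in I$, and no argument decreases.

Otherwise $H>8\cdot2^q$, so $H=\psi_j(L(s)-\lambda_js)$ for some $j\in I$. For this $j$ we have $\lambda_jN\le K/H\le\gamma/2$, so its argument rises by at least $\gamma/2$. The $j$th term therefore gains at least

$$\tfrac\gamma2(H-1-B)\ge\tfrac14\gamma H.$$

The term $l=0$ does not decrease, and $\Psi_l$ is $2^l$-Lipschitz for $l\ge1$. Hence the other terms together lose at most

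$$\sum_{l\ge q}2^l4^{-l}KH=2^{1-q}KH\le\tfrac14\gamma H.$$

*Step 3: conclusion.* For $l\ge q$, the function $(\psi_l-B)_+$ has period $8^l$ and mean $\zeta_l=(2^l-B)^2/8^l\in(0,2^{-l}]$. Thus $|\Psi_l(\xi)-\zeta_l\xi|\le4^l$. Also $|\Psi_0(\xi)|\le h^2$ for $\xi\ge-\ln h$. From $\Phi(s')\ge\Phi(s)$ we obtain

$$\Big(\sum_{l=q}^m\zeta_l\Big)\big(L(s')-L(s)\big)\ge\zeta_q\lambda_q(s'-s)-Ch^2.$$

The sum lies in $[\zeta_q,1]$, which proves (11). ∎

**Proof of sufficiency in Theorem 1(b).** Add (10) over the stages and use $W(t_q)\le CD$. For $k\ge t_q$ this gives

$$F(W(k))\le CD+\ln D-\mu k+C(k+1)^{2/3}.$$

After reducing $\mu$, we have $W(k)\le CDe^{CD-\mu k}$ for all $k\ge0$. By (6), each $z_i(k)$ converges with an error bound of the same form. The limits agree because $\Delta(k)\to0$. Now (5) and the bound on the initial interval give (3). ∎

### C. Constraint Sets Satisfying (C1)

**Lemma 5.** If $V_i$ satisfies (C1), there is a positive nonincreasing sequence $\epsilon_i(m)\to0$ with the following property. For each $y\in B_1$ there are $m$ vectors in $TV_i$ whose sum is within $\epsilon_i(m)$ of $y$ and whose partial sums are within $\epsilon_i(m)$ of $[0,y]$.

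**Proof.** Fix $\delta>0$. By (C1) and the supporting hyperplane theorem, the convex hull of $TV_i\cap B_\delta$ contains $B_{1/N}$ for some integer $N$. By Carathéodory's theorem, $y/N$ is a convex combination $\sum_{l=0}^r\alpha_lw_l$ with $w_l\in TV_i\cap B_\delta$.

For $t=1,\dots,N$, append $\lfloor t\alpha_l\rfloor-\lfloor(t-1)\alpha_l\rfloor$ copies of each $w_l$. Throughout the $t$th batch, the partial sum is within $2(r+1)\delta$ of $ty/N$. At most $N$ vectors are used, and zeros can be appended. So accuracy $2(r+1)\delta$ is available for all $m\ge N$. Accuracy $1$ is always available by using only zeros. Letting $\delta\to0$ gives the sequence. ∎

The algorithm works in rounds. Round $m\ge1$ starts at time $s_m$, where $s_1=1$ and $s_{m+1}=s_m+3m$. It treats the coordinate congruent to $m$ modulo $r$. Agent $i$ proceeds as follows.

1. It has zero velocity for $s_m\le k<s_m+2m$, and records the positions received for $s_m+m\le k<s_m+2m$.
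2. It forms the smallest interval $[a,b]$ containing the treated coordinate of its own position and of the recorded ones. It sets $\sigma=\min\{1,(b-a)/2\}$.
3. It sets the threshold $\vartheta_i(m)=2^\ell\epsilon_i(m)$, where $\ell-1$ is the number of moves it has already made in this coordinate.
4. If $\sigma<\vartheta_i(m)$, it stays at rest. Otherwise it *moves*. Its target is obtained by replacing its treated coordinate with the nearest point of $[a+\sigma,b-\sigma]$. It approaches the target by Lemma 5 in the last $m$ steps of the round.

The target is at distance at most $\sigma$, and it is missed by at most $2^{-\ell}\sigma$. During the round the agent stays within $2\sigma$ of $x_i(s_m)$.

**Proof of sufficiency in Theorem 1(a).**

*Stability.* Let $m_0=\max\{M,\eta\}$. Each earlier round at most triples the diameter of the set of all positions visited so far. From round $m_0$ on, the recorded positions are exactly the $x_j(s_m)$, and the recorded edges form a rooted graph.

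Let $\chi_m$ be the sum of $2^{-\ell}$ over the agents that move in round $m$, so that $\sum_m\chi_m\le nr$. Let $\Delta_m$ be the longest side of the bounding box of the $x_i(s_m)$. For $m\ge m_0$ all targets lie in this box, so each face moves outward by at most $\chi_m\min\{1,\Delta_m/2\}$. Hence $\Delta_m\le e^{nr}\Delta_{m_0}\le CD$. Summing the outward motions shows that all positions remain within $CD$ of the initial ones.

*Convergence.* Fix a coordinate and write $y_i(m)$ for that coordinate of $x_i(s_m)$. The outward motions are summable, so $\max_iy_i(m)$ and $\min_iy_i(m)$ converge, say to $U$ and $U'$. Let $m\to\infty$ through the rounds that treat this coordinate. We claim that

$$\vartheta_i(m)\le2(U-y_i(m))+o(1).\tag{12}$$

If agent $i$ makes finitely many moves in this coordinate, then $\vartheta_i(m)\to0$ and (12) is clear. Otherwise let $m'<m$ be the round of its latest such move, and let $\sigma'$ be the value of $\sigma$ there. Then $m'\to\infty$ and $\vartheta_i(m)\le2\vartheta_i(m')\le2\sigma'$. Summability of the errors gives $y_i(m)\le U-\sigma'+o(1)$, which proves (12).

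Put $g_i(m)=\min\{1,U-y_i(m)\}\ge-o(1)$. If $j=i$, or if $i$ records $j$ in round $m$, then

$$g_i(m+r)\ge\tfrac15g_j(m)-o(1).\tag{13}$$

To see this, suppose first that $i$ moves. Its target is at most $b-\sigma$, and $U-b+\sigma\ge\frac12g_j(m)-o(1)$. Suppose next that $i$ does not move. By (12), $\sigma\le2(U-y_i(m))+o(1)$. If $\sigma=1$, this gives $g_i(m)\ge\frac12-o(1)$. If $\sigma<1$, it gives

$$U-y_j(m)\le U-y_i(m)+2\sigma\le5(U-y_i(m))+o(1).$$

The intervening rounds change $y_i$ by $o(1)$, so (13) holds in every case.

By Lemma 1 there is a node $j_*=j_*(m)$ with

$$\min_ig_i(m+n^2r)\ge5^{-n^2}g_{j_*}(m)-o(1).$$

The left side tends to $0$, so $y_{j_*}(m)\to U$. The symmetric argument, with the same node, gives $y_{j_*}(m)\to U'$. Thus $U=U'$ in every coordinate. The excursions within a round are at most $\Delta_m\to0$, so all positions converge to one point. ∎

### D. Necessity in the Proof of Theorem 1

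Fix an agent $i$. Take a fixed star graph whose root is some $j\ne i$, with no edge into $j$ and no delays. The trajectory of $j$ does not depend on the initial state of $i$.

Suppose that an algorithm achieves stable consensus. If all agents start at rest at the origin, then $D=0$, and stability forces them to stay there. Now start agent $i$ at rest at $-s\nu$ instead, where $\|\nu\|=1$ and $s>0$. Agent $j$ still stays at the origin, so $\bar x=0$, and $D=s$.

(a) Suppose that $V_i\cap B_\delta$ lies in the half-space defined by $\nu$. For small $s$, stability gives $\|v_i(k)\|\le\delta$ for all $k$. Then $\langle\nu,x_i(k)\rangle\le-s$ for all $k$, contradicting $x_i(k)\to0$. So (C1) is necessary.

(b) Under exponential stability, $\|x_i(k)\|\le Cse^{-\mu k}$ for all $\nu$ and all small $s$. Fix this $C$, and choose $N\ge1$ with $Ce^{-\mu N}\le\frac12$. One of the first $N$ displacements $w\in TV_i$ has $\langle\nu,w\rangle\ge s/(2N)$, and it satisfies $\|w\|\le2Cs$. For $y=8NC^2s\nu$,

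$$\|y-w\|^2\le\|y\|^2-4C^2s^2=\big(1-(4NC)^{-2}\big)\|y\|^2.$$

Every small $y\ne0$ has this form. So $TV_i$, and hence $V_i$, satisfies (C2).

(c) Let $V$ be star-shaped and lie in no half-space. By compactness of the sphere, there are $c>0$ and finitely many nonzero $w_l\in V$ with $\max_l\langle\nu,w_l\rangle/\|w_l\|\ge c$ for all unit $\nu$. Projecting a small $y$ onto a suitable segment $[0,w_l]$ gives $\operatorname{dist}(y,V)\le\sqrt{1-c^2}\,\|y\|$. This is (C2), which implies (C1), which in turn excludes a half-space.

Finally, suppose that $V_i$ lies in the half-space defined by $\nu$. If property 1 held, the root $j$ would have a limit $\bar x$ independent of $x_i(0)$. Agent $i$ cannot approach this limit from $\bar x-\nu$. This completes the proof of Theorem 1. ∎

### E. Proof of Theorem 2

(a) We use a constant-coefficient version of the substitution in [1]. Put

$$\theta_i=T\sqrt{d_i}\le\tfrac12,\qquad\theta=\min_i\theta_i,\qquad z_i=x_i+Tv_i/\theta_i.$$

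Let $\sigma_i(k)$ be the scaling factor of $\mathrm S_{V_i}$ in (4). Direct substitution gives

$$x_i(k+1)=(1-\theta_i)x_i+\theta_iz_i,\qquad z_i(k+1)=(1-\sigma_i)x_i(k+1)+\sigma_i\tilde z_i,$$

$$\tilde z_i=(1+\theta_i-p_iT)z_i+\Big(p_iT-\theta_i-\frac{T^2}{\theta_i}\sum_ja_{ij}\Big)x_i+\frac{T^2}{\theta_i}\sum_ja_{ij}x_j(k-\tau_{ij}),$$

where omitted time arguments are $k$. Since $2\theta_i\le p_iT\le1$, these are convex combinations, and each gives weight at least $\theta$ to $z_i(k)$. Hence the polytopes

$$\mathcal K(k)=\operatorname{conv}\{z_i(k),\,x_i(l):1\le i\le n,\ k-M\le l\le k\}$$

are nested, and $\operatorname{diam}\mathcal K(0)\le CD$.

Let $w_\nu(k)$ be the width of $\mathcal K(k)$ in direction $\nu$. In this proof, $W(k)$ denotes the average of $w_\nu(k)$ over the unit sphere. Then $c\operatorname{diam}\mathcal K(k)\le W(k)\le\operatorname{diam}\mathcal K(k)$.

Fix $s\ge M$. Call $\nu$ *good* if $|\langle\nu,y-y'\rangle|\ge c\|y-y'\|$ for all pairs among the at most $n(M+2)$ points defining $\mathcal K(s)$. For a small enough constant $c$, a union bound shows that at least half of the sphere is good. For good $\nu$ we have $w_\nu(s)\ge cW(s)$.

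Fix a good $\nu$ and put

$$U=\max_{y\in\mathcal K(s)}\langle\nu,y\rangle,\qquad X_i=U-\langle\nu,x_i\rangle,\qquad Z_i=U-\langle\nu,z_i\rangle.$$

For $k\ge s$, write $\Sigma=\sum_{j\in\mathcal N_i(k)}X_j(k-\tau_{ij}(k))$. All these quantities are nonnegative, and

$$X_i(k+1)\ge\theta Z_i(k),\qquad Z_i(k+1)\ge\theta Z_i(k)+c\,\sigma_i(k)\Sigma.\tag{14}$$

Take $N$ from Lemma 2 with $\alpha=1-\theta$. Speeds are bounded, so during $[s-M,s+N]$ each agent stays within $C$ of its position at time $s$. Also $X_i\le Z_i+C$. Since $\nu$ is good, the argument of $\mathrm S_{V_i}$ has norm at most $C(1+Z_i(k)+\Sigma)$ for $s\le k<s+N$. As $B_\rho\subseteq V_i$, we obtain

$$\sigma_i(k)\ge c/(1+Z_i(k)+\Sigma).$$

Put $g_i=\min\{1,Z_i\}$. If $Z_i(k)\ge1/\theta$, then $g_i(k+1)=1$. Otherwise $\sigma_i\Sigma\ge c\min\{1,\Sigma\}$. By (14), $\Sigma\ge\theta Z_j(k-\tau_{ij}(k)-1)$ for $j\in\mathcal N_i(k)$ and $k\ge s+M+1$. So Lemma 2 applies with a small constant $c_0$, and gives $Z_i(s+N)\ge c\,g_{j_*}(s)$ for all $i$.

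Put $s'=s+N+M+1$. By (14), every point $y$ defining $\mathcal K(s')$ satisfies $\langle\nu,y\rangle\le U-c\,g_{j_*}(s)$. Applying this to both $\nu$ and $-\nu$ gives

$$w_\nu(s')\le w_\nu(s)-c\min\{1,w_\nu(s)\}.$$

The widths in the other directions do not increase. Averaging yields $W(s')\le W(s)-c\min\{1,W(s)\}$. So, unless $W$ vanishes, $F(W)$ drops by a constant every $N+M+1$ steps. This proves (3), with $\bar x$ the common point of the sets $\mathcal K(k)$.

(b) Let the agents move along one axis with $x_2=-x_1$, and take $\tau_{12}(k)=\tau_{21}(k)=k\bmod N$. Write $\phi=(x_1,Tv_1)^{\mathsf T}$ and

$$G=\begin{pmatrix}1&1\\-T^2a&1-pT\end{pmatrix}.$$

Suppose that no scaling occurs. For $0\le k\le N$, the vector $(x_1(k)+x_1(0),Tv_1(k))^{\mathsf T}$ then evolves by $G$. Hence

$$\phi(N)+\phi(0)=\big[G^N\operatorname{diag}(2,1)+\operatorname{diag}(0,1)\big]\phi(0).$$

The matrix in brackets has determinant $2\big(\det G^N+(G^N)_{11}\big)$.

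At $a=p^2/4$, the matrix $G$ has the double eigenvalue $\varrho=1-pT/2\in(0,1)$. Then $(G^N)_{11}=\varrho^N+N\varrho^{N-1}(1-\varrho)$, so the determinant is positive for every $N$.

Now fix $a_1\in(p^2/4,d]$ with $T^2a_1<pT$. At $a=a_1$, the eigenvalues are $\varrho e^{\pm\mathrm i\omega}$ with $\varrho<1$ and $0<\omega<\pi/2$. The determinant equals

$$2\big(\varrho^{2N}+\Lambda\varrho^N\cos(N\omega+\omega_0)\big)$$

for some $\Lambda\ge1$ and $\omega_0$. The cosine is at most $-\frac12$ for infinitely many $N$, so the determinant is negative for some $N$.

For this $N$, the determinant vanishes at some $a\in(p^2/4,a_1)$. There is then a nonzero solution with $\phi(k+N)=-\phi(k)$. A small multiple of it has all velocities in $B_\rho$, so it solves (1) and (4). It does not reach consensus, since consensus would force $\phi(k)\to0$. ∎

## V. Numerical Examples

Let $r=2$ and $T=1$. Let each $V_i$ consist of three unit segments from the origin at angles of $120^\circ$, with a different orientation for each agent. Under (4), an agent at rest never moves if its only neighbor is stationary and lies in none of its three directions. In contrast, (2) applies with the nearest-point projection, $\kappa_i=\sqrt3/2$, $\rho_i=1$ and $\beta_i\approx0.095$. It gives (3) on every network satisfying Assumption 1.

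For Theorem 2(b), take $T=p=1$, $a=(\sqrt5-1)/2$ and delays $k\bmod3$. Direct substitution shows that $x_2=-x_1$, with $x_1$ running periodically through

$$1,\ \sqrt5,\ 1,\ -1,\ -\sqrt5,\ -1,$$

is an exact solution whenever both sets contain $B_2$.

## VI. Conclusions

Over jointly rooted switching graphs with bounded delays, (C1) characterizes stable velocity-constrained consensus, and (C2) characterizes its exponential form. For star-shaped sets, either exponential consensus is achievable without knowledge of the network, or consensus cannot be guaranteed at all. This answers the question in [1] about unavailable directions. For the algorithm of [1], gain adaptation is unnecessary, and the threshold $p^2\ge4d$ is exact in the range $pT\le1$.

The new algorithms use the common time index and coordinate frame of the model, and their constants have not been optimized. The necessity statements use the fact that the network may have a root that receives nothing. Strongly connected networks may admit further constraint sets.

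## References

[1] P. Lin, W. Ren and H. Gao, "Distributed velocity-constrained consensus of discrete-time multi-agent systems with nonconvex constraints, switching topologies, and delays," *IEEE Trans. Autom. Control*, vol. 62, no. 11, pp. 5788–5794, 2017; arXiv:2003.01849.

[2] W. Ren, "On consensus algorithms for double-integrator dynamics," *IEEE Trans. Autom. Control*, vol. 53, no. 6, pp. 1503–1509, 2008.

[3] T. Yang, Z. Meng, D. V. Dimarogonas and K. H. Johansson, "Global consensus for discrete-time multi-agent systems with input saturation constraints," *Automatica*, vol. 50, no. 2, pp. 499–506, 2014.

[4] P. Lin, W. Ren, C. Yang and W. Gui, "Distributed consensus of second-order multiagent systems with nonconvex velocity and control input constraints," *IEEE Trans. Autom. Control*, vol. 63, no. 4, pp. 1171–1176, 2018.

[5] L. Mo and P. Lin, "Distributed consensus of second-order multiagent systems with nonconvex input constraints," *Int. J. Robust Nonlinear Control*, vol. 28, pp. 3657–3664, 2018.

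[6] G. Wang, Z. Zuo and C. Wang, "Robust consensus control of second-order uncertain multiagent systems with velocity and input constraints," arXiv:2303.00505, 2023.

[7] S. Zhao, D. V. Dimarogonas, Z. Sun and D. Bauso, "A general approach to coordination control of mobile agents with motion constraints," *IEEE Trans. Autom. Control*, vol. 63, no. 5, 2018.

[8] S. U. Stich, J.-B. Cordonnier and M. Jaggi, "Sparsified SGD with memory," *NeurIPS*, 2018.

[9] A. Koloskova, S. U. Stich and M. Jaggi, "Decentralized stochastic optimization and gossip algorithms with compressed communication," *ICML*, 2019.

[10] M. T. Toghani and C. A. Uribe, "On arbitrary compression for decentralized consensus and stochastic optimization over directed networks," arXiv:2204.08160, 2022.

[11] I. Suzuki and M. Yamashita, "Distributed anonymous mobile robots: formation of geometric patterns," *SIAM J. Comput.*, vol. 28, no. 4, 1999.

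[12] B. Charron-Bost, M. Függer and T. Nowak, "Fast, robust, quantizable approximate consensus," *ICALP*, 2016.

[13] L. Moreau, "Stability of multiagent systems with time-dependent communication links," *IEEE Trans. Autom. Control*, vol. 50, no. 2, pp. 169–182, 2005.

[14] M. Cao, A. S. Morse and B. D. O. Anderson, "Reaching a consensus in a dynamically changing environment: a graphical approach," *SIAM J. Control Optim.*, vol. 47, no. 2, 2008.

[15] M. Függer, T. Nowak and M. Schwarz, "Tight bounds for asymptotic and approximate consensus," arXiv:1705.02898.
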